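# A NONPERTURBATIVE POTENTIAL AND STABLE BOUND STATES OF INCOHERENTLY COUPLED MULTIDIMENSIONAL SOLITONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We derive, with an error bound, the interaction potential of two- and three-dimensional (2D and 3D) solitons carried by different modes of a cubic-quintic medium. The formula includes the distortion of the tails to all orders in the coupling constants, and it is uniform in the mass difference. For identical solitons it supplies the term that follows the known attraction. This term can be repulsive and balance the attraction at a large distance. We prove that, for any attractive cubic coupling and a sufficiently strong quintic one, the full equations have *nonlinearly stable* bound states of two far separated solitons. For weak cubic coupling we find the size of these states. We also prove that, after a transverse kick, the solitons stay bound forever and complete a number of revolutions at least proportional to their separation.

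## 1. INTRODUCTION

Two self-trapped beams in a bulk medium can capture each other and spiral [1]. The stability of such pairs is a delicate matter. Within one mode, the relative phase destabilizes the orbit [2]. In a saturable bimodal medium, spiraling is sustained by a periodic exchange of power between the beams [3].

A basic model for solitons that belong to different modes is

$$iu_t=\delta H/\delta u^*,\qquad iv_t=\delta H/\delta v^*,\qquad H=H_u+H_v+\int G\,d\mathbf r, \tag{1}$$

$$H_u=\int\Big(|\nabla u|^2-\tfrac12|u|^4+\tfrac g3|u|^6\Big)d\mathbf r,\qquad G=|uv|^2\big[-\beta+\alpha(|u|^2+|v|^2)\big].$$

Here $H_v$ has the same form as $H_u$, the constants $g,\alpha,\beta$ are positive, and the dimension is $d=2$ or $3$.

Maimistov, Malomed and Desyatnikov [4] evaluated $\int G$ on two undistorted solitons at a distance $R$. For identical solitons with tails $Ar^{-(d-1)/2}e^{-\mu r}$ they found

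$$V_{2D}\approx-\beta A^4\sqrt{\frac{\pi^3}{\mu R}}\,e^{-2\mu R},\qquad V_{3D}\approx-\frac{2\pi\beta A^4}{\mu R^2}\ln(\mu R)\,e^{-2\mu R}. \tag{2}$$

They gave separate formulas for unequal masses, one of which diverges as the masses merge. They also inferred a stable orbit by adding the centrifugal energy to (2). That orbit lies outside the range $\mu R\gg1$ in which (2) holds. Indeed, a stable circular orbit requires $(R^3V')'>0$. For $V_{2D}$ this means $\frac34+4\mu R-4\mu^2R^2>0$, or $\mu R<1.17$.

Later work showed that the distortion of the tails matters. Martel and Nguyen [5] included it in the interaction law of the 1D cubic system and constructed slowly separating pairs. Li, Wei and Wu [6] obtained the leading order of the reduced energy of multipeak states in 2D and 3D cubic systems, for decay rates that differ by less than a factor of two. They found that the distortion enters at this order for unequal rates, but not for equal ones. Side-by-side bound states are known to arise from additional ingredients: coherent coupling [7], dipolar forces [8], or a shared third component [9].

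The aim of this work is to go beyond the leading order, and to decide whether the purely local, incoherent coupling in (1) can hold two distant solitons in a stable state. To our knowledge, this has not been established before.

Section 2 derives the general potential, Eq. (14), for any mass ratio. Sections 3 and 4 make it explicit in 2D and 3D. Section 5 proves the existence and stability of the bound states. Section 6 finds their size and proves the orbiting. Section 7 summarizes the results and their limits.

## 2. THE INTERACTION BETWEEN SOLITONS WITH DISTORTED TAILS

An isolated soliton has the form $e^{i\mu_j^2t}U_j$, where $U_j$ is a real radial function times $e^{is_j\theta}$, with $s_j=0$ in 3D. Its mass is $m_j=\int|U_j|^2$. We put soliton 1 in mode $u$ at the point $\mathbf X_1$, and soliton 2 in mode $v$ at $\mathbf X_2$. We write $r_j=|\mathbf r-\mathbf X_j|$, $R=|\mathbf X_1-\mathbf X_2|$, and

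$$\mu\equiv\mu_2\le\mu_1,\qquad \Delta=\mu_1-\mu_2,\qquad\sigma=\mu_1+\mu_2 .$$

The standard asymptotics of the radial equation gives

$$|U_j|^2=\tau_j+q_j,\qquad \tau_j(r)=A_j^2r^{1-d}e^{-2\mu_jr},\qquad |q_j|\le \frac{C\tau_j}{1+r}. \tag{3}$$

Throughout, $\langle f,h\rangle=\mathrm{Re}\int f^*h$, $\|\cdot\|$ is the $H^1$ norm, and $C$ denotes positive constants independent of $R$.

By the implicit function theorem, any fields of masses $m_1,m_2$ that are close to two solitons determine unique centers and phases for which

$$u=e^{i\vartheta_1}\lambda_1(U_1+\varphi_1),\qquad v=e^{i\vartheta_2}\lambda_2(U_2+\varphi_2),\qquad \lambda_j=\big(1+\langle\varphi_j,\varphi_j\rangle/m_j\big)^{-1/2}. \tag{4}$$

Here $\varphi_j$ belongs to the space $\mathcal Y_j$ of functions orthogonal to $U_j$, $iU_j$ and $\nabla U_j$. Let $\Phi=(\varphi_1,\varphi_2)$, and let $E_R(\Phi)$ be $H$ minus the energies of the isolated solitons. Following the Lyapunov–Schmidt method [10], we define the potential as

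$$V(R)=E_R(\Phi_R),$$

where $\Phi_R$ is the small critical point of $E_R$. The approximation of [4] is $E_R(0)$.

We need two assumptions. The first is that each soliton is *nondegenerate*: the quadratic part $\langle\varphi,L_j\varphi\rangle$ of $H_u+\mu_j^2\int|u|^2$ at $U_j$ has no null vector on $\mathcal Y_j$. For vortices this is a hypothesis. For fundamental solitons the following facts are known [11,12]:

- There is a unique positive soliton for $0<g\mu^2<3/16$, and $m(\mu)$ is analytic.
- The operator $L$ has one negative direction, and its kernel is spanned by $iU$ and $\nabla U$.
- Consequently the soliton is nondegenerate if $dm/d\mu\ne0$, and $L$ is positive definite on $\mathcal Y$ if $dm/d\mu>0$.
- The last inequality holds at least near $g\mu^2=3/16$, and in 2D also near $\mu=0$.

The second assumption is the *absence of resonance*. Soliton $k$ creates a potential $W_k$ for the other mode $j$, and we require both operators

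$$h_k=-\nabla^2+\mu_j^2+W_k,\qquad W_k=-\beta|U_k|^2+\alpha|U_k|^4,\qquad\{j,k\}=\{1,2\}, \tag{5}$$

to be invertible. All estimates in Sections 2–4 are uniform on compact sets of parameters satisfying the two assumptions. These sets may include $\Delta=0$ and $\beta=0$.

Since $|U_j|\le Ce^{-\mu r_j}$ and $r_1+r_2\ge R$, we have

$$|U_1U_2|\le Ce^{-\mu R},\qquad |W_kU_j|\le Ce^{-\mu R}e^{-\mu r_k}. \tag{6}$$

For $d\le3$ the functional $E_R$ is smooth on a fixed ball in $H^1$, with derivatives bounded uniformly in $R$. Its Taylor expansion is

$$E_R(\Phi)=E_R(0)+\sum_j\Big[2\langle W_kU_j,\varphi_j\rangle+\langle\varphi_j,(L_j+W_k)\varphi_j\rangle\Big]+O\big(e^{-2\mu R}\|\Phi\|+e^{-\mu R}\|\Phi\|^2+\|\Phi\|^3\big), \tag{7}$$

and it may be differentiated twice in $\Phi$.

The form $L_j+W_k$ has a uniformly bounded inverse on $\mathcal Y_j$ for large $R$. To see this, use the scalar product defined by $-\nabla^2+\mu_j^2$, and let $\Pi$ be the orthogonal projector onto $\mathcal Y_j$. The form $L_j$ on $\mathcal Y_j$, extended by the identity on the complement, becomes an invertible operator $1+B$. The form $h_k$ becomes an invertible operator $1+B'$. The operators $B$ and $1-\Pi$ are compact and attached to $\mathbf X_j$, while $B'$ is compact and attached to $\mathbf X_k$. Large translations tend weakly to zero, so $BB'$ and $(1-\Pi)B'$ tend to zero in norm. The operator to be inverted is therefore

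$$1+B+\Pi B'\Pi=(1+B)(1+B')+o(1).$$

The contraction principle now gives a unique critical point $\Phi_R$ in a small ball of fixed radius. To compute it, set

$$\varphi_j^0=-h_k^{-1}W_kU_j .$$

Conjugation by $e^{\delta r_k}$ changes the form $h_k$ by $O(\delta)$, so it preserves invertibility for a small fixed $\delta\in(0,\mu/2)$. With (6), this gives the first of the estimates

$$\|e^{\delta r_k}\varphi_j^0\|\le Ce^{-\mu R},\qquad\|\Phi_R-\Phi^0\|\le Ce^{-(\mu+\delta)R}. \tag{8}$$

The first estimate shows that $\varphi_j^0$ violates the orthogonality conditions only by $O(e^{-(\mu+\delta)R})$. It also shows that $(L_j+W_k-h_k)\varphi_j^0=O(|U_j|^2|\varphi_j^0|)$ is of that order. The bounded inverse then yields the second estimate. Substituting into (7), we get

$$V(R)=E_R(0)-\sum_k\langle W_kU_j,h_k^{-1}W_kU_j\rangle+O(e^{-(2\mu+\delta)R}). \tag{9}$$

To expand these terms, define

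$$\tau(R)=R^{1-d}e^{-2\mu R},\qquad T(R)=\int\tau_1(r_1)\tau_2(r_2)\,d\mathbf r,\qquad \Lambda=\begin{cases}\sqrt R,&d=2,\\ \ln R,&d=3.\end{cases}$$

The integral $T$ is evaluated independently in (15) and (18). At fixed $A_j$ and $\mu$ it is largest for $\Delta=0$, and those formulas give $T\le C\tau\Lambda$.

Put $F_k=W_k+\beta\tau_k=\alpha|U_k|^4-\beta q_k$, so that $|F_k|\le C\tau_k/(1+r_k)$. Since $(1+r_1)(1+r_2)\ge R$, substitution of (3) into $G$ gives

$$E_R(0)=-\beta T+\int F_1\tau_2+\int F_2\tau_1+O(T/R). \tag{10}$$

Now take the origin at $\mathbf X_k$ and direct the $x$ axis toward $\mathbf X_j$. For $r\le R/2$ one has $0\le r_j-(R-x)\le r_\perp^2/R$, where $r_\perp^2=r^2-x^2\le2r(r-x)$. Hence

$$\big|\tau_j(r_j)-\tau_j(R)e^{2\mu x}\big|\le C\tau(R)\,e^{2\mu x}\,\frac{r+r_\perp^2}{R}. \tag{11}$$

For $j=1$ we have replaced $e^{2\mu_1x}$ by $e^{2\mu x}$. This is allowed for *every* $\Delta$, because

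$$e^{-2\Delta R}\,|e^{2\Delta x}-1|\le2r\Delta e^{-\Delta R}\le 2r/R .$$

Integration over the directions $\omega$ of $\mathbf r$ gives

$$\int e^{-2\mu(r-x)}\big(1+r_\perp^2/r\big)\,d\omega\le C(1+r)^{-(d-1)/2}. \tag{12}$$

We can now replace $\int F_k\tau_j$ by $\tau_j(R)\int F_ke^{2\mu x}$. There are three errors:

- By (11) and (12), the region $r\le R/2$ contributes at most $C\tau R^{-1}\int_0^{R/2}(1+r)^{-(d-1)/2}dr$.
- The part $r>R/2$ of the first integral is at most $CT/R$.
- The same part of the second expression is at most $C\tau\int_{R/2}^\infty r^{-(d+1)/2}dr$.

Each of them is $O(\tau\Lambda/R)$.

The argument leading to (11) also applies to $U_j$ itself, since a vortex phase varies only by $O(r/R)$. Using $|W_k|e^{\mu x}\le Ce^{-\mu r}$, and (6) for $r>R/2$, we find

$$\big\|W_kU_j-U_j(\mathbf X_k)W_ke^{\mu x}\big\|_{L^2}\le C\tau^{1/2}/R .$$

This evaluates the sum in (9), because $|U_j(\mathbf X_k)|^2=\tau_j(R)[1+O(1/R)]$. Thus the core of soliton $k$ enters through one number,

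$$c_k=\int(W_k+\beta\tau_k)\,e^{2\mu x}\,d\mathbf r-\big\langle W_ke^{\mu x},h_k^{-1}W_ke^{\mu x}\big\rangle , \tag{13}$$

where the integral converges by (12). We have proved the following result.

*For nondegenerate, nonresonant solitons, uniformly in the mass difference,*

$$\boxed{V(R)=-\beta T(R)+c_1\tau_2(R)+c_2\tau_1(R)+O\big(\tau(R)\Lambda/R\big).} \tag{14}$$

No smallness of $\alpha$ or $\beta$ has been used.

## 3. THE INTERACTION BETWEEN TWO-DIMENSIONAL SOLITONS

In the elliptic coordinates $r_{1,2}=\frac R2(\cosh\xi\pm\cos\eta)$, the area element is $r_1r_2\,d\xi\,d\eta$. It cancels the algebraic factors of the tails, and the integral separates into modified Bessel functions:

$$T=A_1^2A_2^2\int_0^\infty e^{-\sigma R\cosh\xi}d\xi\int_0^{2\pi}e^{-\Delta R\cos\eta}d\eta=2\pi A_1^2A_2^2\,K_0(\sigma R)\,I_0(\Delta R). \tag{15}$$

At $\Delta=0$, the term $-\beta T$ reproduces (2). For $R^{-1}\ll\Delta\ll\mu$ it reproduces the singular formula of [4], which is proportional to $\Delta^{-1/2}$. Equation (15) describes the whole crossover between them.

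At fixed $\Delta>0$, the ratio $T/\tau_2(R)$ tends to $\pi A_1^2/\sqrt{\sigma\Delta}=\int\tau_1e^{2\mu x}$. Therefore

$$V=[a+o(1)]\,\tau_2(R),\qquad a=\int W_1e^{2\mu x}d\mathbf r-\big\langle W_1e^{\mu x},h_1^{-1}W_1e^{\mu x}\big\rangle . \tag{16}$$

The second term is the kind of correction identified in [5,6]. It can reverse the sign of the force, as the following example shows.

Take fundamental solitons with $0<\beta<1$ and $\alpha=\beta g$. The maximum principle gives $gU_k^2<1$, so $W_k<0$ everywhere and the approximation of [4] predicts attraction. A negative potential in 2D always binds. Hence $-\nabla^2+W_1$ has a normalized ground state $\psi>0$, with an eigenvalue $-\mu_b^2<0$.

The positive function $U_k$ is the ground state of $-\nabla^2-U_k^2+gU_k^4$, which implies $-\nabla^2+W_k\ge-\beta\mu_k^2$. It follows that $\mu_b<\mu_1$ and $h_2>0$. As $\mu$ approaches $\mu_b$ from below,

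$$a=\frac{\langle W_1e^{\mu x},\psi\rangle^2}{\mu_b^2-\mu^2}+O(1)\to+\infty .$$

The zeros of $dm/d\mu$ are isolated, so (16) applies in an interval just below $\mu_b$. There the solitons *repel*, although each creates a purely attractive well for the other mode.

For identical solitons we have $c_1=c_2\equiv c$, and (14) becomes

$$V=\frac{A^2e^{-2\mu R}}{R}\left[2c-\beta A^2\sqrt{\frac{\pi^3R}{\mu}}+O(R^{-1/2})\right]. \tag{17}$$

## 4. THE INTERACTION BETWEEN THREE-DIMENSIONAL SOLITONS

In the spheroidal coordinates $r_{1,2}=\frac R2(\xi\pm\eta)$,

$$T=\frac{2\pi A_1^2A_2^2}{R}\int_1^\infty\frac{d\xi}{\xi}\int_{-1}^1\left(\frac1{\xi+\eta}+\frac1{\xi-\eta}\right)e^{-\sigma R\xi-\Delta R\eta}\,d\eta .$$

Replacing $1/\xi$ by 1 produces an error of at most

$$CR^{-1}e^{-2\mu R}\int_0^\infty we^{-\sigma Rw}\ln(1+2/w)\,dw=O(\tau\Lambda/R).$$

With $w=\xi+\eta$, the first of the two remaining integrals is

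$$\int_1^\infty d\xi\,e^{-2\mu_2R\xi}\int_{\xi-1}^{\xi+1}\frac{e^{-\Delta Rw}}{w}\,dw .$$

We integrate by parts in $\xi$, starting from $\xi=1+\epsilon$, and factor out $e^{-2\mu_2R}/(2\mu_2R)$. Let $\gamma$ be Euler's constant and $\mathrm{Ein}(z)=\int_0^z(1-e^{-w})\,dw/w$. As $\epsilon\to0$, the boundary term gives $\ln(2/\epsilon)-\mathrm{Ein}(2\Delta R)$. The derivative of the lower limit gives $\gamma+\ln(\sigma R\epsilon)$, and that of the upper limit gives $O(e^{-2\Delta R}/R)$.

The second integral follows by exchanging $\mu_1$ and $\mu_2$. The result is

$$T=\frac{\pi A_1^2A_2^2}{R^2}\left[\frac{e^{-2\mu_2R}}{\mu_2}\,\ell_++\frac{e^{-2\mu_1R}}{\mu_1}\,\ell_-\right]+O(\tau\Lambda/R),\qquad \ell_\pm=\ln(2\sigma R)+\gamma-\mathrm{Ein}(\pm2\Delta R). \tag{18}$$

For $\Delta R\gg1$ the logarithm stops growing, since $\ell_+\to\ln(\sigma/\Delta)$. At fixed $\Delta>0$ the ratio $T/\tau_2(R)$ tends to $(\pi A_1^2/\mu)\ln(\sigma/\Delta)=\int\tau_1e^{2\mu x}$, so (16) holds in 3D too. For identical solitons,

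$$V=\frac{A^2e^{-2\mu R}}{R^2}\left[2c-\frac{2\pi\beta A^2}{\mu}\big(\ln(4\mu R)+\gamma\big)+O\Big(\frac{\ln R}{R}\Big)\right]. \tag{19}$$

At fixed couplings, the relative error is $O(1/R)$, compared with $O(1/\ln R)$ for (2).

## 5. STABLE BOUND STATES OF IDENTICAL SOLITONS

From now on, both solitons are the same fundamental soliton, of mass $m$ and with $dm/d\mu>0$. Equations (17) and (19) suggest a potential well when $c/\beta$ is large. We establish it directly for the full Hamiltonian, without an upper bound on $\alpha$.

Fix any $\beta_1>0$, and suppose that

$$0<\beta\le\beta_1,\qquad\alpha\ge N\beta . \tag{20}$$

Let $\mathcal D$ be the set of fields (4) with $R\ge R_1$ and $\|\Phi\|\le\varepsilon$. We choose first $\varepsilon$ small, then $R_1$ large, and finally $N$ large. These choices depend only on $\beta_1$ and the soliton.

For small $\varepsilon$, the uncoupled part of $E_R$ is uniformly convex in $\Phi$ and is at least $\kappa\|\Phi\|^2$, with $\kappa>0$. To bound the coupling, let $S$ be the set where $|u|^2+|v|^2<2\beta/\alpha$. Then

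$$G\ge\tfrac\alpha2|uv|^2(|u|^2+|v|^2)-\beta|uv|^2\,\mathbf 1_S .$$

Dropping the constant phases, we have $uv=\lambda_1\lambda_2(U_1U_2-\varphi_1\varphi_2)+\lambda_2u\varphi_2+\lambda_1v\varphi_1$. On $S$ this gives

$$|uv|^2\le4\Big[U_1^2U_2^2+|\varphi_1\varphi_2|^2+\frac{2\beta}{\alpha}\big(|\varphi_1|^2+|\varphi_2|^2\big)\Big].$$

The last two terms lower the energy by at most $(C\beta_1\varepsilon^2+8\beta_1/N)\|\Phi\|^2\le\frac\kappa2\|\Phi\|^2$. Hence, on $\mathcal D$,

$$E_R(\Phi)\ge\tfrac\kappa2\|\Phi\|^2+\tfrac\alpha2Q-4\beta J(R), \tag{21}$$

where $Q=\int|uv|^2(|u|^2+|v|^2)$ and $J=\int U_1^2U_2^2\le Ce^{-2\mu R}$. In particular,

$$E_R(\Phi)\le0\quad\Longrightarrow\quad\|\Phi\|^2+\alpha Q\le Ce^{-2\mu R}. \tag{22}$$

We first show that *the energy is positive on the boundary of $\mathcal D$*. For $\|\Phi\|=\varepsilon$ this follows from (22).

Suppose next that $R=R_1$ and $E_R\le0$. On the unit ball centered midway between the solitons, $U_j\ge b\equiv C^{-1}R_1^{-1}e^{-\mu R_1/2}$. By (22) and Chebyshev's inequality, $|\varphi_j|$ exceeds $b/4$ only on a set of measure $O(R_1^2e^{-\mu R_1})$. Thus $|u|,|v|\ge b/2$ on a set of measure at least 1. Now (21) gives

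$$E_R\ge\beta\big[N(b/2)^6-4J(R_1)\big].$$

This is positive for large $N$, which is a contradiction.

On the other hand, the expansion of (10) gives $E_R(0)=-\beta T+O(\tau)$, which is negative for sufficiently large $R$. This is the attraction found in [4]. Therefore $E_*\equiv\inf_{\mathcal D}E<0$.

We next show that *minimizing sequences are compact* up to translations, rotations and phases. By (21), $R_n$ is bounded along such a sequence. Pass to a subsequence with $R_n\to R$ and $\Phi_n\rightharpoonup\Phi$, each component being viewed from the center of its own soliton. We may also assume that $\|\Phi_n-\Phi\|\to D$. Write

$$E_R=\mathcal C_R-\beta\int\big(U_2^2|\varphi_1|^2+U_1^2|\varphi_2|^2\big)+\alpha Q .$$

In the first two terms $R_n$ may be replaced by $R$, because translation is uniformly continuous in $L^4$ on bounded sets of $H^1$. The three terms behave as follows:

- The Hessian of $\mathcal C_R$ differs from the uncoupled one by $O(\beta_1\varepsilon+\beta_1e^{-\mu R_1})$. So $\mathcal C_R$ is uniformly convex, and $\liminf\mathcal C_R(\Phi_n)\ge\mathcal C_R(\Phi)+D^2/C$.
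- The second term is weakly continuous.
- The limits of the factors $\lambda_j$ differ from their values at $\Phi$ by $O(D^2)$. Fatou's lemma then gives $\liminf\alpha Q_n\ge(1-CD^2)\,\alpha Q$. By (22), the loss is at most $Ce^{-2\mu R_1}D^2$.

For large $R_1$ we conclude that $E_*\ge E_R(\Phi)+D^2/(2C)$, so $D=0$.

The set $\mathcal M$ of minimizers is therefore nonempty, compact up to symmetries, and interior to $\mathcal D$. Its elements minimize $H$ locally at fixed masses, so they are exact stationary solutions of (1).

Stability now follows by the argument of Cazenave and Lions [13]. Take a sequence of initial data approaching $\mathcal M$ in $H^1$. Multiply the components of each solution by constants, tending to 1, that make both masses equal to $m$. By the conservation laws, the energies of these rescaled fields tend to $E_*<0$, uniformly for as long as the fields remain in $\mathcal D$. They therefore cannot reach its boundary. At any sequence of times they form a minimizing sequence, so their distance from $\mathcal M$ tends to zero.

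These solutions are global. In the $H^1$ local theory, which covers the critical 3D quintic terms, the existence time is uniform near a set that is compact up to symmetries [14]. We have proved the following result.

*In 2D and 3D, for every $\beta_1$ there is an $N$ such that, under (20), Eqs. (1) have a nonempty set $\mathcal M$ of stationary two-soliton states, with $R>R_1$ and $\|\Phi\|\le Ce^{-\mu R}$. Every solution that starts sufficiently close to $\mathcal M$ in $H^1$ stays close to it for all time.*

The perturbation may change the masses and carry angular momentum. The distance $R_1$ can be made arbitrarily large by increasing $N$.

## 6. THE SIZE AND ROTATION OF THE BOUND STATES

We now fix $\alpha>0$ and let $\beta\to0$. The symbol $o(1)$ refers to this limit, and constants may depend on $\alpha$.

Since $W_k\ge-\beta^2/4\alpha$, there is no resonance, and $L_j+W_k$ is positive definite on $\mathcal Y_j$. After decreasing $\varepsilon$ and increasing $R_1$, the whole functional $E_R$ is uniformly convex. Hence, on $\mathcal D$,

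$$E_R(\Phi)\ge V(R)+C^{-1}\|\Phi-\Phi_R\|^2,\qquad E_*=\min_{R\ge R_1}V(R). \tag{23}$$

The coefficient (13) is continuous in $\beta$. At $\beta=0$, completing the square gives

$$c=\min_\varphi\int\Big[|\nabla\varphi|^2+\mu^2\varphi^2+\alpha U^4(e^{\mu x}+\varphi)^2\Big]d\mathbf r>0 .$$

So the explicit parts of the brackets in (17) and (19) decrease through zero at

$$R_0=\frac{4\mu c^2}{\pi^3\beta^2A^4}\quad(2D),\qquad R_0=\frac1{4\mu}\exp\Big(\frac{\mu c}{\pi\beta A^2}-\gamma\Big)\quad(3D). \tag{24}$$

Here $c$ is evaluated at the actual value of $\beta$.

We check that the remainders do not spoil this change of sign. Fix a small $\nu>0$. For $R_1\le R\le\sqrt{R_0}$, the explicit part exceeds $c/2$, and it dominates the remainder if $R_1$ is large. For $R\ge\sqrt{R_0}$, the remainder is $O(R_0^{-1/4})$. The explicit part has modulus at least $c\nu/\ln R_0$ whenever $|R/R_0-1|\ge\nu$.

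Thus, for small $\beta$, $V>0$ on $[R_1,(1-\nu)R_0]$, and $V((1+\nu)R_0)\le-e^{-2\mu(1+2\nu)R_0}$. We also have $|V|\le Ce^{-2\mu R}$, and $\nu$ is arbitrary. It follows that

$$E_*=-e^{-2\mu R_0[1+o(1)]},\qquad V(R)\le E_*/2\ \Longrightarrow\ R=R_0[1+o(1)]. \tag{25}$$

In particular, *the size $R_*$ of every state in $\mathcal M$ satisfies $R_*/R_0\to1$.*

To set the pair in rotation, take a state $(u_*,v_*)\in\mathcal M$ with $\mathbf X_{1,2}=\pm\frac12R_*\mathbf e_x$ and zero phases. It is real, since $\Phi_R$ is unique and $E_R$ is invariant under complex conjugation. We use the initial data

$$u=u_*e^{ipy},\qquad v=v_*e^{-ipy},\qquad e^{-(\mu+\delta/2)R_0}\le p\le\sqrt{|E_*|/4m}, \tag{26}$$

with $\delta$ as in (8). By (25), this range of $p$ is nonempty for small $\beta$.

The energy is $E_*+2mp^2\le E_*/2$, so the solution never leaves $\mathcal D$. Equations (22), (23) and (25) show that it is global and that, *for all time*,

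$$R(t)=R_0[1+o(1)],\qquad\|\Phi\|\le Ce^{-\mu R},\qquad\|\Phi-\Phi_R\|\le Cp. \tag{27}$$

It remains to show that the angular momentum stays with the solitons instead of being radiated. Consider times $|t|\le R_0^2/p$, and assume for the moment that $|\mathbf X_j|\le R_0$. In the region $r>3R_0$, the $H^1$ norms of $U_j$ and $\Phi_R$ are $o(p)$, by (8) and (26). With (27), this gives

$$\int_{r>3R_0}\big(|u|^2+|v|^2+|\nabla u|^2+|\nabla v|^2\big)\,d\mathbf r\le Cp^2. \tag{28}$$

We use a logarithmic cutoff. Let $\rho=e^{\mu R_0/2}$. Choose a smooth radial function $\chi$, equal to 1 for $r\le3R_0$ and to 0 for $r\ge\rho$, with $r|\chi'|\le C/R_0$. In terms of the currents $\mathbf j_1=\mathrm{Im}(u^*\nabla u)$ and $\mathbf j_2=\mathrm{Im}(v^*\nabla v)$, define

$$\mathbf P_k=\int\mathbf j_k,\qquad\mathbf Z_1=\frac1m\int\chi\,\mathbf r\,|u|^2,\qquad\mathbf Z_2=\frac1m\int\chi\,\mathbf r\,|v|^2,\qquad\mathbf M=\int\chi\,\mathbf r\times(\mathbf j_1+\mathbf j_2).$$

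Conservation of momentum gives $\mathbf P_2=-\mathbf P_1$. From (4), the continuity equations and (28),

$$|\mathbf P_k|\le C\|\Phi\|,\qquad|\mathbf Z_k-\mathbf X_k|\le C\big(\|\Phi\|+\rho\|\Phi\|^2+p^2\big),\qquad\dot{\mathbf Z}_k=\frac2m\mathbf P_k+O(p^2). \tag{29}$$

Thus $\mathbf Z_1+\mathbf Z_2$ drifts only by $O(pR_0^2)=o(1)$. Hence $|\mathbf X_k|=\frac12R_0[1+o(1)]$, and our provisional assumption holds by continuity.

Next we bound the angular momentum of each soliton about its own center, $\int\chi\,(\mathbf r-\mathbf X_k)\times\mathbf j_k$. The operator $(\mathbf r-\mathbf X_k)\times\nabla$ annihilates $U_k$. After an integration by parts, the term linear in $\varphi_k$ contains $U_k\nabla\chi$ and is $o(p)$. The quadratic term is $O(\rho\|\Phi\|^2)$, which is also $o(p)$ because $\delta<\mu/2$. With $\mathbf Z=\mathbf Z_1-\mathbf Z_2$, Eqs. (28) and (29) now yield

$$\mathbf M=\mathbf Z\times\mathbf P_1+o(p)=\frac m4\,\mathbf Z\times\dot{\mathbf Z}+o(p). \tag{30}$$

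Initially, $\mathbf M=mpR_*\mathbf e_z+o(p)$.

For a unit vector $\mathbf e$ (with $\mathbf e=\mathbf e_z$ in 2D), the field $\mathbf w=\chi\,\mathbf e\times\mathbf r$ is divergence-free. The pressure terms therefore drop out of the local momentum balance, leaving

$$\frac d{dt}(\mathbf e\cdot\mathbf M)=2\sum_{l,n}\int\partial_lw_n\,\mathrm{Re}\big(\partial_lu^*\partial_nu+\partial_lv^*\partial_nv\big)\,d\mathbf r .$$

Only the symmetric part of $\partial_lw_n$ contributes. It vanishes for $r\le3R_0$ and is bounded by $r|\chi'|$. By (28), $|\dot{\mathbf M}|\le Cp^2/R_0$. Integrating this bound and using (30), we obtain

$$\frac{\mathbf Z\times\dot{\mathbf Z}}{|\mathbf Z|^2}=\Omega\left[\mathbf e_z+o(1)+O\Big(\frac{\Omega|t|}{R_0}\Big)\right],\qquad\Omega=\frac{4p}{R_0}. \tag{31}$$

The left side is the angular velocity of the line joining the solitons. It stays close to $\Omega\mathbf e_z$ while $\Omega|t|$ is below a small fixed multiple of $R_0$. We have proved the following result.

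*The solitons launched according to (26) keep the distance $R_0[1+o(1)]$ forever. They complete at least $R_0/C$ revolutions, a number that tends to infinity as $\beta\to0$.*

## 7. CONCLUSION

Equation (14), together with (15) and (18), gives one potential for equal and unequal solitons, with a controlled error and a nonperturbative contribution from the cores. For identical solitons, this contribution is smaller than the attraction (2) only by a factor of order $R^{-1/2}$ in 2D and $1/\ln R$ in 3D. A quintic repulsion can therefore balance the attraction at a large distance.

We have proved that this balance produces stable bound states of the full equations. For weak cubic coupling, their size grows as $\beta^{-2}$ in 2D and exponentially in $1/\beta$ in 3D, and they can orbit for arbitrarily many revolutions. The stable orbiting anticipated in [4] thus occurs for far separated solitons, and it is supported by the quintic term that was treated there as a small correction.

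The results have the following limits:

- For vortices, (14) is conditional on nondegeneracy, and no stability is claimed.
- The constant $N$ has not been computed. Section 5 admits the optical values $\beta=2/3$ and $\beta=2$, but it does not show that a particular material has a large enough $\alpha$.
- Stability is proved for the set $\mathcal M$. Uniqueness of the bound state is not proved.
- The binding is permanent, but the rotation is controlled only for the times covered by (31). A slower radiative loss of angular momentum is not excluded.
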